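\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fq}{\mathbb{F}_q}
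\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Hod}{\mathrm{Hodge}}
\newcommand{\Prism}{\mathbf{\Delta}}

\title{Zeta isomorphisms for $F$-gauges and noncommutative special values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal computed the $p$-adic norms of the special values of the zeta function of a dualizable $F$-gauge over a finite field. We determine the special values themselves and interpolate them in arbitrary noncommutative $p$-adic families. More precisely, we construct a zeta isomorphism in the style of Fukaya--Kato for every $F$-gauge with coefficients in an adic ring, provided that its weights are bounded below and its Hodge cohomology is perfect in each weight. Neither dualizability nor semisimplicity is assumed, and the base may have mixed characteristic. As an application, we prove a noncommutative Iwasawa main conjecture for all dualizable $F$-gauges in \'etale $p$-adic Lie towers over proper local complete intersections over a finite field, with no hypothesis on $\mu$-invariants.
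\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and put $q=p^a$. For a smooth projective variety over $\Fq$, Milne \cite{Mi} expressed the $p$-adic norm of the leading term of the zeta function at an integer through syntomic cohomology and Hodge numbers, under a semisimplicity hypothesis. Milne--Ramachandran \cite{MR} extended this to coherent complexes over the Raynaud ring. Mondal \cite[Thm.~1.1]{Mo} removed the hypothesis. For a dualizable $F$-gauge $M$ over $\Fq$ whose zeta function has order $\rho$ at $s=r$, he proved that
\begin{equation}\label{mondal}
|\zeta^*(M,r)|_p=\frac{1}{\mu_{\syn}(M,r)\,q^{\chi(M,r)}},\qquad
\zeta^*(M,r):=\lim_{s\to r}\frac{\zeta(M,s)}{(1-q^{r-s})^\rho}.
\end{equation}
Here $\mu_{\syn}(M,r)$ is defined by his stable Bockstein characteristic, and $\chi(M,r)$ is the sum of the numbers $(-1)^{i+j}(r-i)h^{i,j}(M)$ over all $j$ and all $i\le r$. Hyslop \cite{Hy} gave a $K$-theoretic way of removing the hypothesis. Illusie removed it for the Raynaud ring, and Zhang \cite{Zh} showed that the formulas of Illusie and Mondal are equivalent.

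Formula \eqref{mondal} treats one $F$-gauge at a time, and it forgets a unit. The conjectures of Fukaya--Kato \cite{FK} over number fields suggest a finer statement. Every family, over a possibly noncommutative ring, should carry a canonical trivialization of a determinant of cohomology, and its specializations should be the exact zeta values. For $p$-adic coefficients in characteristic $p$, results in this direction are known for \'etale sheaves, that is, in weight zero \cite{EK,Wi}. Under additional hypotheses they are also known for semistable abelian varieties \cite{TV} and for uniform $F$-crystals \cite{Ka,Ng}.

In this paper we prove such a statement for $F$-gauges. Let $X$ be a quasi-compact, separated, quasisyntomic $p$-adic formal scheme over $W(\Fq)$, for instance $\Spec\Fq$. Let $\Lambda$ be an adic ring, for instance a finite ring of $p$-power order or the Iwasawa algebra of a compact $p$-adic Lie group. We call an $F$-gauge $M$ on $X$ with coefficients in $\Lambda$ \emph{Hodge-finite} if its weights are bounded below and each graded piece of the Hodge filtration on $R\Gamma_{\dR}(M)$ is perfect over $\Lambda$ (Definition~\ref{hf}). Here de Rham cohomology is derived and taken relative to $\Zp$. Put
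\[\ft(M,r):=R\Gamma_{\dR}(M)/\Fil^r .\]

\begin{theorem}\label{main}
Let $M$ be Hodge-finite and let $r\in\mathbb Z$. Then $R\Gamma_{\syn}(M,\Zp(r))$ is perfect over $\Lambda$, and there is a canonical isomorphism
\[z_\Lambda(M,r)\colon\ \mathbf 1\xrightarrow{\ \sim\ }\Det_\Lambda R\Gamma_{\syn}(M,\Zp(r))\otimes\Det_\Lambda\ft(M,r)\]
with the following properties.
\begin{enumerate}
\item It is multiplicative in fiber sequences.
\item Let $\Lambda'$ be adic, and let $Y$ be a finitely generated projective $\Lambda'$-module with a commuting continuous right action of $\Lambda$. Then $Y\otimes_\Lambda z_\Lambda(M,r)=z_{\Lambda'}(Y\otimes_\Lambda M,r)$.
\item Let $\Lambda=\cO_L$ for a finite extension $L/\mathbb Q_p$. Then the zeta function $Z(M,t)$ is $p$-adically meromorphic on the affine line, and
\[\zeta^*(M,r)=\frac{1}{\Gamma(M,r)\cdot\vartheta(z_{\cO_L}(M,r))}\qquad\text{in }L^\times .\]
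\end{enumerate}
If $X$ is a proper local complete intersection over $W(\Fq)$, not necessarily flat, then every dualizable $M$ is Hodge-finite, and $Z(M,t)$ in \textup{(3)} is the Euler product over the closed points of $X$.
\end{theorem}

In (3), $\vartheta$ is the trivialization over $L$ given by the comparison between rational syntomic and de Rham cohomology (Construction~\ref{theta}). It is defined independently of $z$ and needs no semisimplicity. The other factor is
\[\Gamma(M,r):=\prod_{j<r}\big((r-1-j)!\big)^{\chi_j},\qquad \chi_j:=\sum_i(-1)^i\dim_L H^i(\gr^jR\Gamma_{\dR}(M))[1/p].\]
It equals $1$ in characteristic $p$. Taking norms in the simplest case gives the following.

\begin{corollary}\label{cor}
Formula \eqref{mondal} holds for every $F$-gauge over $\Fq$ whose weights are bounded below and for which $\sum_jh^{i,j}(M)<\infty$ for each $i$. Here $\mu_{\syn}$ is as in Definition~\ref{mu}. It agrees with Mondal's invariant when $M$ is dualizable.
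\end{corollary}

\begin{remark}
For weights bounded below, the condition in Corollary~\ref{cor} says exactly that every $\chi(M,r)$ is a finite sum of integers. The zeta function need not be rational. For example, the $F$-gauge $\bigoplus_{i\ge0}\cO\{-i\}[-2i]$ has zeta function $\prod_{i\ge0}(1-q^it)^{-1}$.
\end{remark}

\begin{remark}
By (2), the reduction of $z_{\Zp}(M,r)$ modulo $p^n$ depends only on $M/p^n$. For the group ring of a finite \'etale Galois cover, Theorem~\ref{main} is an equivariant Tamagawa number formula. For an Iwasawa algebra it yields a noncommutative main conjecture (Theorem~\ref{imc}), with interpolation at all continuous representations. We do not treat ramified towers or the logarithmic poles allowed in \cite{Ka,TV}. We also do not claim that (1)--(3) characterize $z$.
\end{remark}

\begin{remark}
In mixed characteristic, volume formulas with such factorials go back to Bloch--Kato \cite[\S4]{BK}. Flach--Krause--Morin \cite{FKM} proved one for Tate twists on smooth projective schemes over rings of integers. Theorem~\ref{main} supplies a formula of this type for arbitrary dualizable coefficients and in noncommutative families.
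\end{remark}

The proof in \cite{Mo} reduces to $p$-divisible groups by isogenies. This is not possible over a general $\Lambda$, so we argue differently. Syntomic cohomology is the fiber of $\can-\varphi$, and the fiber of $\can$ is a shifted Nygaard quotient. Comparing these two maps is an idea found in \cite{Ka,TV} and in the torsion case of \cite{Mo}. By a contraction argument from \cite[Lem.~7.22]{BMS}, modulo $p^n$ both can be replaced by maps between the same two perfect complexes. This defines $z$.

To evaluate $z$, we deform to $\can-T\varphi$ over the unit disc, in the spirit of \cite{EK}. The key step is that adjoining $I/p$ to the prismatic structure sheaf, with a suitable filtration, does not change $z$. (Rings of this kind are used in \cite{BS2}.) After this step, $z$ continues analytically to every disc. Its ratio to the expected value is then an entire function without zeros, hence a constant.

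\subsection*{Notations and conventions}
\begin{enumerate}[leftmargin=*]
\item We work in derived $\infty$-categories. Tensor products, quotients of complexes and completions are derived. Filtrations are decreasing and indexed by $\mathbb Z$.
\item A ring $\Lambda$ with Jacobson radical $J$ is \emph{adic} if $\Lambda=\varprojlim\Lambda/J^n$ and each $\Lambda/J^n$ is finite of $p$-power order. The functor $\Det_\Lambda$ takes values in the Picard groupoid of virtual objects, which is the fundamental groupoid of $K(\Lambda)$. Over commutative rings we pass to graded lines. Perfect complexes over $\Lambda$ are compatible systems of perfect complexes over the $\Lambda/J^n$. The same holds for isomorphisms between their determinants, because $K_0(\Lambda)=K_0(\Lambda/J)$ and $K_1(\Lambda)=\varprojlim K_1(\Lambda/J^n)$; see \cite[\S\S1.4--1.6]{FK}.
\item For an endomorphism $g$ of a perfect complex $K$, the sequence $\fib(g)\to K\to K$ gives the \emph{tautological} trivialization of $\Det\fib(g)$. If $g$ is invertible and the ring is commutative, this is $\det(g)$ times the trivialization given by acyclicity. Determinants of endomorphisms of complexes are alternating products.
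\item An $F$-gauge on $X$ is a quasicoherent complex on $X^{\syn}$ \cite{Bh}, and $R\Gamma_{\syn}(M,\Zp(r)):=R\Gamma(X^{\syn},M\{r\})$. An $F$-gauge with coefficients in $\Lambda$ is a compatible system of $\Lambda/J^n$-modules $M_n$ in $F$-gauges. If $\Lambda$ is finite or $\cO_L$, this is just a $\Lambda$-module in $F$-gauges. We call it \emph{dualizable} if each $M_n$ is perfect over $\cO\otimes\Lambda/J^n$.
\end{enumerate}

\section{The Nygaard and Hodge filtrations}

In this section we describe the cohomology of an $F$-gauge by cosimplicial filtered modules, and we compare its two filtrations. Unless stated otherwise, $\Lambda$ is finite or equal to $\cO_L$.

\begin{notation}\label{rings}
Let $S^\bullet$ be the $p$-completed \v Cech nerve of $\Zp\to S^0=\Zp[p^{1/p^\infty}]^\wedge$. Its terms are $p$-torsion free and quasiregular semiperfectoid. Let $(A,I)$ be the cosimplicial prism $\Prism_{S^\bullet}$, with Nygaard filtration $\Fil^iA=\varphi^{-1}(I^i)$. Let $B$ be the $p$-complete derived de Rham cohomology of $S^\bullet$, with its Hodge filtration. In each cosimplicial degree, let $\xi\in\Fil^1A$ be the image of a generator of $\ker(A_{\inf}(S^0)\to S^0)$ under one of the structure maps, and put $d=\varphi(\xi)=\xi^p+p\delta(\xi)$. We use three known facts.
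\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The element $d$ generates $I$, the sequence $(p,d)$ is regular, $\gr^0A=S^\bullet$, and each $\gr^iA$ is $p$-torsion free \cite[\S\S7, 12]{BS1}.
\item The ring $B$ is the $p$-completion of $A[\xi^n/n!:n\ge1]\subset A[1/p]$, and $IB=pB$. The ideal $\Fil^iB$ is topologically generated by the products $\prod_j a_j^{n_j}/n_j!$ with $a_j\in\Fil^1A$ and $\sum n_j\ge i$. See \cite[Cor.~2.39]{BS1} and \cite[\S6]{AMMN}.
\item There is a cosimplicial graded $\gr A$-module $V=\bigoplus_{i\ge0}V_i$ with linear operators $x,\partial$ of degrees $1,-1$ satisfying $\partial x-x\partial=1$. There are $\gr A$-linear exact sequences
\[0\to\gr^iA\to V_i\xrightarrow{\partial}V_{i-1}\to0,\qquad 0\to V_{i-1}\xrightarrow{x}V_i\to\gr^iB\to0,\]
and the composite $\gr A\to V\to\gr B$ is the natural map. Here $V$ is conjugate filtered diffracted Hodge cohomology; see \cite[\S5.5]{BL1}, \cite[\S5.3]{Bh} and \cite[\S\S3--4]{Ha}.
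\end{enumerate}
Unadorned tensor products of filtered $A$-modules are taken over $\Fil^\bullet A$ and are $(p,I)$-completed.
\end{notation}

\begin{definition}
A filtered object $E$ has \emph{weights $\ge w$} if $\gr^iE=0$ for $i<w$. We then also write $E$ for the underlying object $\Fil^wE$. A \emph{Frobenius module} is a cosimplicial $(p,I)$-complete filtered module $E$ over $\Fil^\bullet A\otimes_{\Zp}\Lambda$, with weights bounded below, together with a $\Lambda$-linear filtered map
\[\varphi\colon\Fil^\bullet E\to I^\bullet\otimes_AE\]
that is semilinear over $\varphi\colon\Fil^\bullet A\to I^\bullet$. We call $E$ \emph{finite} if each $\Tot\gr^iE$ is perfect over $\Lambda$, and this totalization commutes with $P\widehat\otimes_\Lambda-$ for every complex $P$ of right $\Lambda$-modules.
\end{definition}

We impose no cartesian condition and no invertibility of $\varphi$. Since $\gr A$ lives in degrees $\ge0$, lower bounds for weights add under tensor products.

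\begin{construction}
Choose a quasisyntomic cover $\Spf R^0\to X\times\Spf S^0$ with $R^0$ quasiregular semiperfectoid. Its \v Cech nerve $R^\bullet$ over $X$ is a cosimplicial $S^\bullet$-algebra with quasiregular semiperfectoid terms. For such a ring $R$, the stack $R^{\mathcal N}$ is the completed Rees stack of $\Fil^\bullet\Prism_R$. Moreover, $X\mapsto X^{\mathcal N}$ preserves derived fiber products and takes quasisyntomic covers to flat covers; see \cite[\S\S5.5, 6.1]{Bh} and \cite[\S6]{GM}. Hence evaluating an $F$-gauge $M$ on $R^\bullet$ gives a filtered module $E(M)$ with Frobenius, and
\[R\Gamma_{\syn}(M,\Zp(0))=\Tot\fib\big(\Fil^0E(M)\xrightarrow{\can-\varphi}E(M)\big),\]
\[\Fil^\bullet R\Gamma_{\dR}(M)=\Tot\Fil^\bullet(E(M)\otimes B).\]
The graded module $\gr E(M)\otimes_{\gr\Prism_{R^\bullet}}R^\bullet$ descends to a graded complex $\bigoplus_iM^{\Hod,i}$ on $X$.
\end{construction}

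\begin{definition}\label{hf}
We say that $M$ has weights $\ge w$ if $E(M)$ does. We call $M$ \emph{Hodge-finite} if this holds for some $w$ and each $\gr^iR\Gamma_{\dR}(M)$ is perfect over $\Lambda$. For a general adic ring we require this of every $M_n$, with the same $w$.
\end{definition}

\begin{lemma}\label{hodge}
If $M$ has weights $\ge w$, then $\gr^iR\Gamma_{\dR}(M)$ has a natural finite filtration with graded pieces
\[R\Gamma(X,M^{\Hod,i-j}\otimes L\Omega^j_{X/\Zp})[-j],\qquad 0\le j\le i-w.\]
If $X$ is a proper local complete intersection and $M$ is dualizable, then $M$ is Hodge-finite.
\end{lemma}

\begin{proof}
We have $\gr(E(M)\otimes B)=\gr E(M)\otimes_{\gr\Prism_{R^\bullet}}\bigoplus_jL\Omega^j_{R^\bullet/\Zp}[-j]$. Filter the last factor by $j$. On its graded pieces $\gr\Prism_{R^\bullet}$ acts through $R^\bullet$. Now apply flat descent for $L\Omega^j$ \cite[Thm.~3.1]{BMS}, whose proof is unchanged after tensoring with a quasicoherent complex on $X$.

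A perfect filtered module is a retract of a finite extension of shifted free modules, so a dualizable $M$ has weights bounded below. On a local complete intersection $L\Omega^j$ is perfect. Finally, on a proper $X$, the cohomology of a perfect $\cO_X\otimes\Lambda$-complex is finitely generated and of finite Tor dimension over $\Lambda$, hence perfect.
\end{proof}

The next lemma makes the comparison of \cite[\S5.5]{BL1} and \cite[\S4]{Ha} explicit.

\begin{lemma}\label{gamma}
Let $E$ be a Frobenius module of weights $\ge w$. The fiber of $\gr^iE\to\gr^i(E\otimes B)$ has a natural finite filtration whose graded pieces are the fibers of multiplication by $i-j$ on $\gr^j(E\otimes B)$, for $w\le j<i$.
\end{lemma}

\begin{proof}
Let $W_j$ be the degree $j$ part of $\gr E\otimes_{\gr A}V$. It vanishes for $j<w$. By Notation~\ref{rings}(c), $\gr^iE$ is the fiber of $\partial\colon W_i\to W_{i-1}$ and $\gr^i(E\otimes B)$ is the cofiber of $x\colon W_{i-1}\to W_i$. So the fiber in question is that of $\partial x$ on $W_{i-1}$.

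The operators $\partial x+i-1-j$ on $V_j$ commute with $x\colon V_j\to V_{j+1}$. They therefore define an endomorphism of the filtration $W_w\to\dots\to W_{i-1}$, equal to $\partial x$ on the last term. Since $\partial x=1+x\partial$, they act on $V_j/xV_{j-1}$ by $i-j$.
\end{proof}

\begin{corollary}\label{finite}
If $M$ is Hodge-finite, then $E(M)$ is finite.
\end{corollary}

\begin{proof}
Perfectness follows from Lemma~\ref{gamma}. The two lemmas reduce the compatibility with tensor products to the fact that $R\Gamma(X,-)$ commutes with $p$-completed colimits.
\end{proof}

\section{Zeta isomorphisms}

In this section we construct $z_\Lambda(M,r)$ and prove parts (1) and (2) of Theorem~\ref{main}. The construction carries an extra variable $T$, which will be used later to compute it.

\begin{definition}
For a Frobenius module $E$, let $E\langle T\rangle$ be the $(p,I)$-completion of $E[T]$. Put
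\[C(E):=\Tot\fib\big(\Fil^0E\langle T\rangle\xrightarrow{\can-T\varphi}E\langle T\rangle\big),\qquad Q(E):=\Tot(E/\Fil^0E).\]
\end{definition}

\begin{lemma}\label{trunc}
Suppose that $p^n\Lambda=0$ and that $E$ has weights $\ge w$. Let $m\ge0$ satisfy $p(m-n+1)+w>m$. Then $\varphi$ lifts canonically to an endomorphism of the tower $(\Fil^iE)_{i\ge m}$ that is zero on graded pieces, and
\[C(E)\simeq\Tot\fib\big((\Fil^0E/\Fil^mE)\langle T\rangle\xrightarrow{\can-T\varphi}(E/\Fil^mE)\langle T\rangle\big).\]
\end{lemma}

\begin{proof}
For $i\ge0$, expanding $(\xi^p+p\delta(\xi))^i$ shows that $I^i\subset\Fil^{p(i-n+1)}A+p^nA$. By Notation~\ref{rings}(a), each $(\Fil^jA)/p^n$ injects into $A/p^n$. So $I^i/p^n\to A/p^n$ factors uniquely through $(\Fil^{p(i-n+1)}A)/p^n$. By uniqueness, these factorizations are compatible with $i$, with $n$ and with the cosimplicial maps. Tensoring over $A/p^n$ gives maps of towers
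\[\Fil^iE\xrightarrow{\varphi}I^i\otimes_A\Fil^wE\longrightarrow\Fil^{p(i-n+1)+w}E.\]
For $i\ge m$ the last index exceeds $i$, which gives the lift.

The same applies to $E\langle T\rangle$. There $1-T\varphi$ is the identity on each $\gr^i$ with $i\ge m$. It is also the identity on $\varprojlim_i\Fil^iE\langle T\rangle$, since on this limit $\varphi$ factors through $\varprojlim_iI^i\otimes_AE\langle T\rangle=0$. Hence $1-T\varphi$ is invertible on $\Fil^mE\langle T\rangle$, and the formula follows.
\end{proof}

\begin{construction}\label{z}
Let $E$ be finite, and first let $\Lambda$ be finite. For $m$ as in Lemma~\ref{trunc}, the complexes $N_m=\Tot(\Fil^0E/\Fil^mE)$ and $P_m=\Tot(E/\Fil^mE)$ are perfect over $\Lambda$. We have fiber sequences
\[C(E)\to N_m[T]\xrightarrow{\can-T\varphi}P_m[T],\qquad Q(E)[-1]\to N_m\xrightarrow{\can}P_m .\]
Thus $C(E)$ is perfect over $\Lambda[T]$, and the two sequences identify its determinant with that of $Q(E)[T][-1]$. We regard this as a trivialization
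\[z(E)\colon\mathbf 1\xrightarrow{\sim}\Det C(E)\otimes\Det Q(E)[T].\]
Replacing $m$ by $m+1$ extends both two-term complexes by the identity map of $\Tot\gr^mE$, so $z(E)$ does not depend on $m$. Enlarging $n$ or lowering $w$ does not change the lift of $\varphi$ for large $m$, so $z(E)$ does not depend on these either.

For $\Lambda=\cO_L$ we apply this to all $E/p^n$. The $p$-complete complex $C(E)$ is then perfect over $\cO_L\langle T\rangle$. In the limit we obtain a basis $z(E)$ of $\Det C(E)\otimes_{\cO_L}\Det Q(E)$.
\end{construction}

\begin{remark}\label{formal}
The data $(N_m,P_m,\can,\varphi)$ are exact in $E$ and commute with change of coefficients. Hence $C(E)$ and $z(E)$ commute with change of coefficients, and $z(E)$ is multiplicative in fiber sequences. For $c\in\Zp$, replacing $\varphi$ by $c\varphi$ amounts to the base change $T\mapsto cT$. At $T=0$, $z(E)$ is the evident trivialization given by $C(E)/T\simeq Q(E)[-1]$.
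\end{remark}

\begin{definition}[Zeta isomorphism]\label{zeta}
Let $M$ be Hodge-finite and put $E=E(M\{r\})$. Then $C(E)/(T-1)=R\Gamma_{\syn}(M,\Zp(r))$. By Lemma~\ref{gamma}, the fiber of $Q(E)\to\ft(M,r)$ is filtered by the fibers of $i-j$ on $\gr^jR\Gamma_{\dR}(M)$, for $j<i<r$. Their tautological trivializations give $\Det Q(E)\simeq\Det\ft(M,r)$. We define $z_\Lambda(M,r)$ by combining this with $z(E)$ at $T=1$. For a general adic ring we take the limit over the rings $\Lambda/J^n$.
\end{definition}

Refining the cover $R^0$ induces isomorphisms on $N_m$ and $P_m$, so the result is independent of the cover. Corollary~\ref{finite} and Remark~\ref{formal} show that the limit makes sense. They also prove the perfectness assertion and parts (1) and (2) of Theorem~\ref{main}.

From now until the end of Section~\ref{values} we take $\Lambda=\cO_L$. If $E$ is finite and $C(E)[1/p]=Q(E)[1/p]=0$, acyclicity identifies $z(E)$ with an element of $L\langle T\rangle^\times$. We call $E$ \emph{negligible} if in addition this element is $1$. By multiplicativity, a map of finite Frobenius modules with negligible cofiber identifies $C[1/p]$, $Q[1/p]$ and $z$.

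\begin{lemma}\label{negl}
Let $E$ be a finite Frobenius module.
\begin{enumerate}
\item If some $p^N$ is null-homotopic on the cosimplicial filtered module $E$, then $E$ is negligible.
\item If $E$ has weights $\ge p(n-1)+1$ with $n\ge1$, then $C(E)=Q(E)=0$ and $z(E)\equiv1\pmod{p^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) both complexes vanish rationally, so $z(E)$ is a power series $u(T)$ with $u(0)=1$. The Frobenius modules $(E,p^N\varphi)$ and $(E,0)$ are isomorphic. Remark~\ref{formal} gives $u(p^NT)=u(0)$, so $u=1$. For (2), take $m=0$ in Construction~\ref{z} for $E/p^n$. Then $N_m=P_m=0$.
\end{proof}

\section{Analytic continuation}

We now extend $C(E)$ and $z(E)$ from the unit disc to discs of any radius, and we compute the extension by de Rham cohomology. Throughout, $E$ is a finite Frobenius module.

\begin{construction}\label{blow}
Put $y=\xi^p/p$ and $e=d/p=y+\delta(\xi)$. Define filtered submodules of $A[1/p]$ by
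\[\Fil^i\cA_l:=\sum_{0\le j\le l}y^j\Fil^{i-j(p-1)}A,\qquad \cA:=\bigcup_{l\ge0}\cA_l .\]
Thus $\cA_0=A$, and $\cA$ is a filtered ring with underlying ring $A[e]$.

Another choice $\xi'$ satisfies $\xi'^p=u\xi^p+pb$, where $\varphi(\xi')=ud$ and $u\in A^\times$. Since $\gr A$ is $p$-torsion free, $b\in\Fil^pA$. So $y'=uy+b$ defines the same filtered modules, and the construction is cosimplicial. As $\varphi(y)=d^{p-1}e$, we have $\varphi(\Fil^i\cA_l)\subset I^i\cA_l$. Hence the tensor products of $E$ with $\cA_l$, with $\cA$ and with their quotients by one another are Frobenius modules. Put $E^+:=E\otimes\cA$.
\end{construction}

\begin{proposition}\label{plus}
The Frobenius module $E^+$ is finite, and the cofiber of $E\to E^+$ is negligible.
\end{proposition}

\begin{proof}
For $l\ge1$, multiplication by $y^l$ gives a surjection
\[(\Fil^{i-l(p-1)}A)/p\to\Fil^i\cA_l/\Fil^i\cA_{l-1}.\]
It is injective. Indeed, if $by^l\in\cA_{l-1}\subset p^{1-l}A$, then $p$ divides $b\xi^{pl}$. Hence $p$ divides $b$, and it does so inside the same step of the filtration. Independently of $\xi$, this identifies $\cA_l/\cA_{l-1}$ with $(I^l\otimes_A\Fil^{\bullet-l(p-1)}A)/p$. The line bundle $I\otimes_A\gr^0A$ is canonically trivial, because $IB=pB$. Therefore
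\[\gr^i(E\otimes\cA_l/\cA_{l-1})\simeq(\gr^{i-l(p-1)}E)/p.\]
For each $i$ only finitely many $l$ contribute. So $E^+$, $E\otimes\cA_l/A$ and $E\otimes\cA/\cA_l$ are finite, and the weights of the last tend to infinity with $l$. Consider the fiber sequence
\[E\otimes\cA_l/A\to E\otimes\cA/A\to E\otimes\cA/\cA_l .\]
The first term is killed by $p^l$, so it is negligible by Lemma~\ref{negl}(1). By Lemma~\ref{negl}(2), for large $l$ the third term has $C=Q=0$, and its element $z$ tends to $1$. Thus $C$ and $Q$ of the middle term vanish rationally, and its element $z$ is congruent to $1$ modulo every power of $p$.
\end{proof}

\begin{notation}
For $k\ge0$ let $\cO_k=L\langle p^kT\rangle$, the ring of functions on the disc $|T|\le p^k$. It is a principal ideal domain, and its maximal ideals are generated by polynomials with roots in that disc. For a cosimplicial complete $A\otimes\cO_L$-module $G$, put $G_{[k]}=\Tot(G\langle p^kT\rangle)[1/p]$, where $p^kT$ is treated as a variable. This is an $\cO_k$-module. Put
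\[C_k:=\fib\big((\Fil^0E^+)_{[k]}\xrightarrow{\can-T\varphi}E^+_{[k]}\big).\]
\end{notation}

\begin{proposition}\label{cont}
The complex $C_k$ is perfect over $\cO_k$, and $C_k\otimes_{\cO_k}\cO_0\simeq C_0\simeq C(E)[1/p]$. The basis $z(E)$ extends to a basis of $\Det C_k\otimes_L\Det Q(E)[1/p]$.
\end{proposition}

\begin{proof}
Give $\Zp$ the filtration concentrated in weight $0$. Let $H\subset\Zp$ be the filtered submodule with $\Fil^iH$ equal to $\Zp$ for $i\le-k$, to $p^k\Zp$ for $-k<i\le0$, and to $0$ for $i>0$. Since $p^{-k}=d^{-k}e^k$, the map $c\mapsto p^{-k}c$ is a filtered map $H\to I^\bullet\cA$. Multiplying it with the Frobenius of $E^+$ gives a Frobenius $\varphi'$ on $E'=E^+\otimes_{\Zp}H$. This Frobenius module is finite, because $\gr H$ is perfect over $\Zp$.

The inclusion of $H$ gives a map $(E',p^k\varphi')\to(E^+,\varphi)$ whose cofiber is killed by $p^k$. So $C_k$ is $C(E',\varphi')[1/p]$ with its variable renamed $p^kT$. In particular it is perfect, and $z(E',\varphi')$ is a basis of the line in question. By Remark~\ref{formal}, restriction to $\cO_0$ yields $C(E',p^k\varphi')[1/p]$ and $z(E',p^k\varphi')$. By Lemma~\ref{negl}(1) and Proposition~\ref{plus}, these are $C(E)[1/p]$ and $z(E)$.
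\end{proof}

Put $\cD=E\otimes B$, and choose $h\ge0$ such that $E$ has weights $\ge-h$. Tensor $\varphi\colon E=\Fil^{-h}E\to I^{-h}\otimes_AE$ with the Frobenius of $B$. Since $IB=pB$, we get a map $\cD\to p^{-h}\Zp\otimes_{\Zp}\cD$, and hence an endomorphism $\varphi$ of $\cD_{[k]}$. At $T=1$, the next result is a form of the Beilinson fiber square. That square was proved for Tate twists in \cite{AMMN}, and for dualizable $F$-gauges on smooth proper formal schemes in \cite{Ha}, where an unpublished proof of Lurie is also reported.

\begin{proposition}\label{fm}
There are fiber sequences, compatible with restriction in $k$,
\[Q(E)\otimes_{\cO_L}\cO_k[-1]\to C_k\to\fib\big(\cD_{[k]}\xrightarrow{1-T\varphi}\cD_{[k]}\big).\]
At $T=0$ the first map is the evident isomorphism.
\end{proposition}

\begin{proof}
As $y\in\Fil^pB$, there is a filtered map $\cA\to B$. It induces $\iota\colon E^+\to\cD$. By Lemma~\ref{gamma} and the proof of Proposition~\ref{plus}, the maps from $E/\Fil^0$ to $E^+/\Fil^0$ and to $\cD/\Fil^0$ have cofibers killed by a power of $p$. Hence
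\begin{equation}\label{quot}
Q(E)\otimes_{\cO_L}\cO_k\simeq(E^+/\Fil^0)_{[k]}\simeq(\cD/\Fil^0)_{[k]}.
\end{equation}

Since $(p,d)$ is regular, $\cA/p$ is the polynomial ring in $e$ over $A/(p,d)$. So $p$, $e$ and $d$ are nonzerodivisors in the $p$-completion $\widehat\cA$, and the ideals $e^i\widehat\cA$ are closed. For $b\in\Fil^1A$ we have $\varphi(b^n/n!)\in(p^n/n!)e^nA\subset e^n\cA$. By Notation~\ref{rings}(b), the Frobenius of $B$ factors through a map $\psi\colon B\to\widehat\cA$ with $\psi(\Fil^iB)\subset e^i\widehat\cA$ for $i\ge0$.

Define a filtered $A$-submodule $B'\subset B$ by
\[\Fil^iB'=\{b\in\Fil^iB: p^h\psi(b)\in I^i\widehat\cA\}.\]
It contains the image of $\Fil^i\cA$, and it equals $\Fil^iB$ for $i\le h$. So $E\otimes B/B'$ has weights $\ge0$ and zero underlying module, and therefore $\Fil^0(E\otimes B')=\Fil^0\cD$. Tensor the Frobenius of $E$ with the filtered map $p^h\psi\colon B'\to I^\bullet\widehat\cA$, and then divide by $p^h$. This gives the middle arrow in
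\[(\Fil^0E^+)_{[k]}\xrightarrow{\iota}(\Fil^0\cD)_{[k]}\xrightarrow{\tilde\varphi}E^+_{[k]}\xrightarrow{\iota}\cD_{[k]} .\]
By construction $\tilde\varphi\iota=\varphi$. Comparing filtration degrees $0$ and $-h$ gives $\iota\tilde\varphi=\varphi\circ\can$.

Consider the maps induced between the fibers of the two arrows $\iota$. The one induced by Frobenius is null, because of $\tilde\varphi$. The one induced by $\can$ is an isomorphism, by \eqref{quot}. Hence $\iota$ identifies $C_k$ with the fiber of the composite
\[(\Fil^0\cD)_{[k]}\xrightarrow{\can}\cD_{[k]}\xrightarrow{1-T\varphi}\cD_{[k]}.\]
The fiber sequence of this composite, together with \eqref{quot}, proves the claim.
\end{proof}

\section{Zeta function of Hodge-finite $F$-gauges}

In this section we define the zeta function of a Hodge-finite $F$-gauge $M$ and compare it with the Euler product. Take $E=E(M)$. The complex $D:=R\Gamma_{\dR}(M)[1/p]$ is a module over $L[\varphi]$, usually of infinite dimension. Twisting $M$ by $\{r\}$ divides $\varphi$ by $p^r$. Call a nonzero polynomial \emph{$k$-admissible} if all its roots are nonzero and have valuation at most $k$, where $v(p)=1$.

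\begin{lemma}\label{slope}
For $k\ge0$ there is a unique decomposition $D=D^{\le k}\oplus D^{>k}$ over $L[\varphi]$ with the following properties: $D^{\le k}$ is perfect over $L$ and killed by a $k$-admissible polynomial, and every $k$-admissible polynomial is invertible on $D^{>k}$. Moreover,
\[\fib(1-T\varphi\mid D^{\le k}\otimes_L\cO_k)\xrightarrow{\sim}\fib(1-T\varphi\mid\cD_{[k]}).\]
\end{lemma}

\begin{proof}
By Propositions~\ref{cont} and \ref{fm}, $K=\cofib(1-T\varphi\mid\cD_{[k]})$ is perfect over $\cO_k$. As $K/T=0$, it is torsion. So it is perfect over $L$, and $T$ acts invertibly on it. Let $\varphi$ act on $K$ by $T^{-1}$. Then a $k$-admissible polynomial kills $K$.

If $g(T)$ has all its roots in the disc $|T|\le p^k$, then up to a scalar it is monic and integral in $p^kT$, so $D[T]/g\simeq\cD_{[k]}/g$. It follows that the $L[\varphi]$-linear map
\[D\to D[\varphi^{-1}]=\cofib(1-T\varphi\mid D[T])\to K\]
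is an isomorphism modulo every $k$-admissible polynomial in $\varphi$. These polynomials are thus invertible on its fiber $D^{>k}$. One of them kills $K$, so $\mathrm{RHom}(K,D^{>k})=0$ and the sequence splits. The same vanishing gives uniqueness. Finally, the displayed map in the statement is a map of perfect $\cO_k$-complexes that is an isomorphism modulo every maximal ideal.
\end{proof}

\begin{definition}[Zeta function]
Put $Z_k(T)=\det(1-T\varphi\mid D^{\le k})^{-1}$. The spaces $H^i(D^{\le k})$ are modules over $W(\Fq)$, on which $\varphi$ is semilinear. After extending scalars, $\varphi$ permutes their $a$ components cyclically. So $Z_k$ is a rational function of $t=T^a$. We define
\[Z(M,T^a):=\lim_{k\to\infty}Z_k(T),\qquad\zeta(M,s):=Z(M,q^{-s}).\]
The limit is a quotient of entire functions, and $Z(M,T^a)/Z_k(T)\in\cO_k^\times$. Thus $\zeta^*(M,r)$ makes sense as the value of $Z(M,t)/(1-q^rt)^\rho$ at $t=q^{-r}$.
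\end{definition}

For a closed point $x$ of $X$ with residue field $\kappa(x)$, let $M_x$ be the complex of $W(\kappa(x))[1/p]\otimes_{\mathbb Q_p}L$-modules with Frobenius that underlies the restriction of $M$ to $x$.

\begin{proposition}\label{euler}
Let $X$ be a proper local complete intersection and let $M$ be dualizable. Then $Z(M,t)$ is rational, and
\[Z(M,T^a)=\prod_x\det\nolimits_L(1-T\varphi\mid M_x)^{-1}.\]
In particular, for $X=\Spec\Fq$ and $L=\mathbb Q_p$ it is the zeta function of \cite{Mo}.
\end{proposition}

\begin{proof}
We use Dwork's trick of enlarging a radius by Frobenius. Call a map of $L[\varphi]$-complexes a \emph{slope equivalence} if every $g(\varphi)$ with $g(0)\ne0$ is invertible on its cofiber. Such maps are stable under limits and preserve the summands $D^{\le k}$. An equivariant map $u$ is a slope equivalence if there is a map $u'$ with $uu'=\varphi$ and $u'u=\varphi$, since $\varphi$ is then nilpotent on the cohomology of the cofiber.

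\emph{Step 1.} For a $p$-nilpotent animated ring $R$, the de Rham stack has points $X^{\dR}(R)=X(W(R)/p)$. Its Frobenius $F$ is induced by that of $W(R)/p$ \cite{BL2}. The restriction of $M$ to $X^{\dR}$ is a perfect complex with an isogeny between $F^*M$ and $M$, and $D=R\Gamma(X^{\dR},M)[1/p]$.

Put $X^\circ(R)=X(R/p)$. There is a projection $W(R)/p\to R/p$. Since $FV=p$, the Witt vector Frobenius gives a map $R/p\to W(R)/p$. Both composites are Frobenius. We obtain maps $X^{\dR}\to X^\circ\to X^{\dR}$, and pullback along the second is a slope equivalence $D\to D_0:=R\Gamma(X^\circ,M)[1/p]$.

\emph{Step 2.} Let $U$ be the disjoint union of a finite affine open cover of $X$, with \v Cech nerve $U^\bullet$. Embed $U$ in a formal affine space $P$ over $\Zp$, and let $\phi$ be the Frobenius lift raising coordinates to the $p$-th power. Each $U^n\to P^{n+1}$ is a closed immersion, cut out locally by a regular sequence $f_1,\dots,f_c$. Put
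\[\mathcal Z^n=(U^n)^\circ\times_{(P^{n+1})^\circ}P^{n+1}.\]
The map $\mathcal Z^0\to X^\circ$ is Zariski locally surjective, and its \v Cech nerve is $\mathcal Z^\bullet$. Locally, $\mathcal Z^n$ is obtained from $P^{n+1}$ by adjoining variables $y_i$ with derived relations $py_i=f_i$. So its generic fiber is the tube $\mathcal U^n_0=\{|f_i|\le|p|\}$.

Modulo $p$, $\mathcal Z^n$ is locally an affine space over $U^n\otimes\mathbb F_p$, and is therefore $1$-truncated. Hence the complexes $R\Gamma(\mathcal Z^n,M)$ are uniformly bounded below, and inverting $p$ commutes with their totalization. We get $D_0=\Tot R\Gamma(\mathcal U_0^\bullet,\mathcal M)$ for a cartesian perfect complex $\mathcal M$ with $\phi^*\mathcal M\simeq\mathcal M$.

\emph{Step 3.} Since $\phi^*f\equiv f^p\pmod p$, the preimage $\mathcal U_m^n=\phi^{-m}(\mathcal U_0^n)$ is the tube of radius $|p|^{1/p^m}$. The complexes $\phi^{m*}\mathcal M$ glue to an extension of $\mathcal M$ to the open tubes $\mathcal U_\infty^\bullet=\bigcup_m\mathcal U_m^\bullet$. Put $D_m=\Tot R\Gamma(\mathcal U_m^\bullet,\mathcal M)$. Restriction $D_{m+1}\to D_m$ and $\phi^*\colon D_m\to D_{m+1}$ compose to $\varphi$ in both orders. So $D_\infty=\varprojlim D_m\to D_0$ is a slope equivalence.

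\emph{Step 4.} The face maps of $\mathcal U_\infty^\bullet$ are flat. Hence the cohomology sheaves of $\mathcal M$ are convergent $F$-isocrystals $\mathcal E^j$ on the special fiber $X_0$. They are locally free, and evaluation at Teichm\"uller points identifies their stalks with $H^j(M_x)$. The \v Cech--Alexander complex $\Tot R\Gamma(\mathcal U_\infty^\bullet,\mathcal E^j)$ computes convergent cohomology. This is rigid cohomology, because $X_0$ is proper \cite[Ch.~2]{Sh}.

Rigid cohomology is finite dimensional \cite{Ke}, and the alternating trace of $\varphi^n$ on it is the sum of the traces of $\varphi^n$ on the stalks \cite{ELS}. This is a statement about $\mathbb Q_p$-linear traces. Applying it to $c\varphi$ for all $c\in L^\times$ gives it for $L$-linear traces, since the $n$-th powers span $L$. Thus $D_\infty$ is perfect over $L$, and $\det(1-T\varphi\mid D_\infty)^{-1}$ is the Euler product. By Steps 1 and 3, it equals $Z_k(T)$ for large $k$.
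\end{proof}

\section{Special values of zeta functions}\label{values}

We can now evaluate the zeta isomorphism. Let $M$ be Hodge-finite with coefficients in $\cO_L$. We first define the rational trivialization that appears in Theorem~\ref{main}.

\begin{construction}\label{theta}
Apply Proposition~\ref{fm} and Lemma~\ref{slope} to $M\{r\}$, with $k=0$ and $T=1$. Write $D^{\le0}=D'\oplus D''$, where $\varphi^a-1$ is nilpotent on $D'$ and invertible on $D''$. In terms of $M$, the summand $D'$ is the generalized eigenspace of the $q$-Frobenius for the eigenvalue $q^r$. The natural map $Q(E(M\{r\}))\to\ft(M,r)$ is a rational isomorphism. So we obtain a fiber sequence
\[\ft(M,r)[1/p][-1]\to R\Gamma_{\syn}(M,\Zp(r))[1/p]\to\fib(1-\varphi\mid D').\]
The tautological trivialization of the last term defines
\[\vartheta\colon\big(\Det R\Gamma_{\syn}(M,\Zp(r))\otimes\Det\ft(M,r)\big)[1/p]\xrightarrow{\sim}L .\]
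\end{construction}

\begin{theorem}\label{special}
We have $\vartheta(z_{\cO_L}(M,r))=\Gamma(M,r)^{-1}\zeta^*(M,r)^{-1}$.
\end{theorem}

\begin{proof}
After twisting we may assume that $r=0$. Put $E=E(M)$ and $Z=Z(M,T^a)$. By Proposition~\ref{fm} and Lemma~\ref{slope}, the tautological trivialization for $1-T\varphi$ on $D^{\le k}\otimes\cO_k$ gives a basis $\tau_k$ of $\Det C_k\otimes\Det Q(E)[1/p]$. By Proposition~\ref{cont},
\[z(E)=u_k\tau_k\qquad\text{with }u_k\in\cO_k^\times .\]
At $T=0$ both bases are the evident one, so $u_k(0)=1$.

Over the fraction field of $\cO_0$, the first map of Proposition~\ref{fm} is an isomorphism. This gives a trivialization that is independent of $k$, and it sends $\tau_k$ to $Z_k^{-1}$. Therefore $u_k/Z_k=u_0/Z_0$, and the series
\[u:=u_0\,Z/Z_0=u_k\,Z/Z_k\]
is a unit of $\cO_k$ for every $k$. In a unit of $\cO_k$ with constant term $1$, the coefficient of $T^n$ has norm less than $p^{-kn}$ for $n\ge1$. Hence $u=1$, that is, $u_0=Z_0/Z$.

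We have $Z_0(T)=(1-T^a)^\rho\det(1-T\varphi\mid D'')^{-1}$, where $\rho$ is the order of $Z$ at $T=1$. At $T=1$, the trivialization $\vartheta$ sends $\tau_0$ to $\det(1-\varphi\mid D'')$. So it sends $z(E)$ to
\[u_0(1)\det(1-\varphi\mid D'')=\lim_{T\to1}\frac{(1-T^a)^\rho}{Z(M,T^a)}=\zeta^*(M,0)^{-1}.\]

In this computation $\Det Q(E)$ was identified with $\Det\ft(M,0)$ through the rational acyclicity of the fiber of $Q(E)\to\ft(M,0)$. Definition~\ref{zeta} uses the tautological basis for that fiber instead. Under acyclicity this basis is
\[\prod_{j<i<0}(i-j)^{\chi_j}=\Gamma(M,0).\]
Hence $\Gamma(M,0)\,\vartheta(z_{\cO_L}(M,0))=\zeta^*(M,0)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Perfectness and parts (1) and (2) were obtained after Definition~\ref{zeta}. Part (3) is Lemma~\ref{slope} together with Theorem~\ref{special}. The last assertion is Lemma~\ref{hodge} together with Proposition~\ref{euler}.
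\end{proof}

\begin{definition}\label{mu}
Let $X=\Spec\Fq$ and $\Lambda=\Zp$. Then $\ft(M,r)[1/p]=0$, so $\vartheta$ trivializes $\Det R\Gamma_{\syn}(M,\Zp(r))[1/p]$. We put $\mu_{\syn}(M,r)=|\vartheta(b)|_p$, where $b$ is any basis of the integral determinant.
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $L\Omega^j_{\Fq/\Zp}[-j]\simeq\Fq$ and $h^{i,j}(M)=\dim H^{i+j}(M^{\Hod,i})$. By Lemma~\ref{hodge}, $M$ is Hodge-finite, and $\ft(M,r)$ has a finite filtration in which $M^{\Hod,i}$ occurs $r-i$ times for each $i<r$. For a complex with finite cohomology, the norm of an integral basis of the determinant is the alternating product of the orders of the cohomology groups. For $\ft(M,r)$ this product is $q^{\chi(M,r)}$. Since $\Gamma(M,r)=1$, taking norms in Theorem~\ref{special} gives \eqref{mondal}.

For dualizable $M$ we can compare the two definitions of $\mu_{\syn}$ without using Mondal's theorem. Both are multiplicative in fiber sequences: ours by the formula just proved, and his by \cite[\S5]{Mo}. If syntomic cohomology is finite, both equal the alternating product of the orders of its groups. Up to isogeny, $M$ is a successive extension of shifts of simple isocrystals \cite[\S2]{Mo}. By Hilbert's Theorem 90, the only simple isocrystal with the eigenvalue $q^r$ is that of $\cO\{-r\}$. For this $F$-gauge our invariant is $1$, since $\zeta^*=1$ and $\chi=0$. His is also $1$, since the geometric syntomic complex is $\Zp$ with trivial Galois action.
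\end{proof}

\section{Towers over finite fields}

We end with the application to Iwasawa theory. Let $X$ be a proper local complete intersection over $\Fq$, let $M$ be a dualizable $F$-gauge on $X$, and let $r\in\mathbb Z$. Let $X_\infty\to X$ be a pro-\'etale torsor under a compact $p$-adic Lie group $G$, which may have elements of order $p$. Assume that a quotient $\overline G\simeq\Zp$ of $G$ corresponds to the constant $\Zp$-extension.

Put $\Lambda=\Zp[[G]]$. Tensoring $M$ with the rank one $\Lambda$-local system attached to $X_\infty$ gives a dualizable $F$-gauge $M_G$ with coefficients in $\Lambda$. Its syntomic complex
\[\mathcal C:=R\Gamma_{\syn}(M_G,\Zp(r))\]
is the Iwasawa cohomology of $M$ along the tower. For a continuous representation $\sigma\colon G\to\mathrm{GL}_n(\cO_L)$, put $M\otimes\sigma=\cO_L^n\otimes_\Lambda M_G$. Let $\gamma\in\overline G$ be the Frobenius generator, normalized so that twisting by a character $\eta$ of $\overline G$ multiplies $\varphi^a$ by $\eta(\gamma)$.

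\begin{definition}
Let $\Phi_\sigma\colon\Perf(\Lambda)\to\Perf(\cO_L[[\overline G]])$ be the change of coefficients given by $g\mapsto\sigma(g)\bar g$. Let $\mathcal T\subset\Perf(\Lambda)$ consist of the complexes $K$ such that $\Phi_\sigma(K)$ is torsion for every $\sigma$. There are maps
\[\partial\colon K_1(\Perf(\Lambda)/\mathcal T)\to K_0(\mathcal T),\qquad\Phi_\sigma\colon K_1(\Perf(\Lambda)/\mathcal T)\to\mathrm{Frac}(\cO_L[[\overline G]])^\times.\]
We normalize the boundary map by $\partial[g]=[\cofib(g)]$.
\end{definition}

\begin{theorem}\label{imc}
The complexes $\mathcal C$ and $\ft(M_G,r)$ lie in $\mathcal T$, and their cohomology groups are torsion $\Lambda$-modules. There is a canonical element $\mathcal L\in K_1(\Perf(\Lambda)/\mathcal T)$ such that
\[\partial\mathcal L=[\mathcal C]+[\ft(M_G,r)]\qquad\text{and}\qquad\Phi_\sigma(\mathcal L)=Z(M\otimes\sigma,q^{-r}\gamma)\]
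for every continuous representation $\sigma$ of $G$.
\end{theorem}

\begin{proof}
Both complexes are perfect by Theorem~\ref{main}. The second is killed by a power of $p$, by Lemma~\ref{hodge}. The specialization of $\Phi_\sigma(\mathcal C)$ at a character $\eta\colon\overline G\to1+p\Zp$ is $R\Gamma_{\syn}(M\otimes\sigma\eta,\Zp(r))$. By Construction~\ref{theta}, it is rationally acyclic unless $q^r\eta(\gamma)^{-1}$ is an eigenvalue of $\varphi^a$ for $M\otimes\sigma$. By Lemma~\ref{slope}, this excludes only finitely many $\eta$. So $\Phi_\sigma(\mathcal C)$ is torsion, and $\mathcal C\in\mathcal T$.

Next, every $K\in\mathcal T$ has torsion cohomology. Suppose not. The noetherian ring $\Lambda$ has a semisimple total ring of fractions, so after clearing denominators we find maps $\Lambda[i]\to K\to\Lambda[i]$ with nonzero composite $c\in\Lambda$. Each $\Phi_\sigma(c)$ factors through a torsion complex and is therefore zero. Thus $\sigma(c)=0$ for all $\sigma$ of finite image. This forces $c=0$, a contradiction.

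In $\Perf(\Lambda)/\mathcal T$ both complexes vanish. So $z_\Lambda(M_G,r)$ becomes an automorphism of $\mathbf 1$, that is, an element of $K_1$. Let $\mathcal L$ be its inverse. The formula for $\partial\mathcal L$ holds by the definition of the boundary map. By parts (2) and (3) of Theorem~\ref{main}, the value of $\Phi_\sigma(\mathcal L)$ at each character $\eta$ not excluded above is
\[\zeta(M\otimes\sigma\eta,r)=Z(M\otimes\sigma,q^{-r}\eta(\gamma)).\]
By Proposition~\ref{euler}, $Z(M\otimes\sigma,q^{-r}\gamma)$ lies in $\mathrm{Frac}(\cO_L[[\overline G]])$. Two elements of this field that agree at infinitely many characters are equal, by Weierstrass preparation.
\end{proof}

\begin{remark}
The same proof works with any thick subcategory of $\mathcal T$ that contains the two complexes. Let $H=\ker(G\to\overline G)$, and suppose that the cohomology of $\mathcal C$ lies in the category $\mathfrak M_H(G)$ of \cite{CFKSV}. We then obtain $\mathcal L$ in $K_1(\Lambda_{S^*})$, where $S^*$ is the Ore set defined there. This is the form of the main conjecture considered in \cite{TV,Ng}. Theorem~\ref{imc} itself does not need this assumption.
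\end{remark}

\begin{thebibliography}{CFKSV}
\bibitem[AMMN]{AMMN} B.~Antieau, A.~Mathew, M.~Morrow, T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).
\bibitem[Bh]{Bh} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton, 2022.
\bibitem[BL1]{BL1} B.~Bhatt, J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem[BL2]{BL2} B.~Bhatt, J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.
\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem[BS1]{BS1} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem[BS2]{BS2} B.~Bhatt, P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).
\bibitem[BK]{BK} S.~Bloch, K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, 1990.
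\bibitem[CFKSV]{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha, O.~Venjakob, \emph{The $\mathrm{GL}_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005).
\bibitem[EK]{EK} M.~Emerton, M.~Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. 153 (2001).
\bibitem[ELS]{ELS} J.-Y.~\'Etesse, B.~Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. 296 (1993).
\bibitem[FKM]{FKM} M.~Flach, A.~Krause, B.~Morin, \emph{The de Rham and the syntomic logarithm}, preprint.
\bibitem[FK]{FK} T.~Fukaya, K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proc. St.~Petersburg Math. Soc. XII, 2006.
\bibitem[GM]{GM} Z.~Gardner, K.~Madapusi, \emph{An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups}, arXiv:2412.10226.
\bibitem[Ha]{Ha} M.~Hauck, \emph{A stacky approach to $p$-adic Hodge theory}, arXiv:2409.10557.
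\bibitem[Hy]{Hy} L.~Hyslop, \emph{Special values without semi-simplicity via $K$-theory}, arXiv:2404.18367.
\bibitem[Ka]{Ka} K.~Kato, \emph{Syntomic complexes of $F$-crystals and Tamagawa number conjecture in characteristic $p$}, with an appendix by A.~Ogus, arXiv:1909.13181.
\bibitem[Ke]{Ke} K.~Kedlaya, \emph{Finiteness of rigid cohomology with coefficients}, Duke Math. J. 134 (2006).
\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Values of zeta functions of varieties over finite fields}, Amer. J. Math. 108 (1986).
\bibitem[MR]{MR} J.~S.~Milne, N.~Ramachandran, \emph{The $p$-cohomology of algebraic varieties and special values of zeta functions}, arXiv:1310.4469.
\bibitem[Mo]{Mo} S.~Mondal, \emph{Zeta function of $F$-gauges and special values}, arXiv preprint, January 2025.
\bibitem[Ng]{Ng} T.~T.~Nguyen, \emph{Tamagawa number conjecture for a $p$-adic family of uniform $F$-crystals}, arXiv:2009.13360.
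\bibitem[Sh]{Sh} A.~Shiho, \emph{Crystalline fundamental groups II: log convergent cohomology and rigid cohomology}, J. Math. Sci. Univ. Tokyo 9 (2002).
\bibitem[TV]{TV} F.~Trihan, D.~Vauclair, \emph{On the non commutative Iwasawa main conjecture for abelian varieties over function fields}, Doc. Math. 24 (2019).
\bibitem[Wi]{Wi} M.~Witte, \emph{Unit $L$-functions for \'etale sheaves of modules over noncommutative rings}, J. Th\'eor. Nombres Bordeaux 28 (2016).
\bibitem[Zh]{Zh} Y.~Zhang, \emph{The stacky approach to de Rham--Witt cohomology}, arXiv:2610.28149.
\end{thebibliography}
\end{document}
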